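\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\newtheorem{qstIntro}[thmIntro]{Question}

\theoremstyle{definition}
\newtheorem{pgr}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prbl}[thm]{Problem}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
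\DeclareMathOperator{\gr}{gr}

\title{Looped presentations and the realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E50; Secondary 16D70, 16S90, 19K14}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ara, Bosa, Cantier, Pardo and Vilalta that countable super adaptable monoids are realized by von Neumann regular algebras over any field. The proof uses neither countability nor super adaptability, and so it realizes every primely generated conical refinement monoid.

We present the monoid by relations of two elementary kinds, encode the relations in a tensor algebra, and identify each finitely generated free module with its submodules of finite codimension. The only commutative algebra required is the theory of modules over $k[t]$.
\end{abstract}

\maketitle

\section{Introduction}

If $R$ is a von Neumann regular ring, then its monoid $V(R)$ of isomorphism classes of finitely generated projective modules is conical and has refinement \cite[Theorem~2.8]{Goo91}. The \emph{realization problem}, which goes back to Goodearl \cite{Goo95}, concerns the converse.

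\begin{qstIntro}\label{qst:Real}
Which conical refinement monoids are isomorphic to $V(R)$ for some regular ring $R$?
\end{qstIntro}

We show by a direct construction that all the \emph{primely generated} ones are. The definitions are recalled in Section~\ref{sec:Prelim}, and \cite{Ara09} surveys the earlier history of the problem.

\subsection{Background}

Some hypothesis is necessary, since Wehrung \cite{Weh98} found conical refinement monoids of cardinality $\aleph_2$ that are not realizable. The positive results closest to ours realize the following families:
\begin{itemize}
\item[(a)] the monoids $G\sqcup\{0\}$, for $G$ a countable abelian group \cite{AGP02};
\item[(b)] the monoids of row-finite graphs \cite{AB07};
\item[(c)] the finitely generated conical refinement monoids \cite{ABP20}, following a special case in \cite{Ara10};
\item[(d)] the countable \emph{super adaptable} monoids \cite{ABCPV26}.
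\end{itemize}

Family (d) contains (a) and (c). By definition \cite[Section~3.2]{ABCPV26}, a super adaptable monoid is a primely generated conical refinement monoid whose $I$-system, in the sense of \cite{AP16}, satisfies a certain generation condition. We will have no use for that condition. It is a proper restriction, as shown by examples in the same section of \cite{ABCPV26}.

The proof of (d) in \cite{ABCPV26} passes from the monoid to an $I$-system, then to a separated graph, and then to a direct limit of algebras attached to finite separated graphs. The finite case is an adaptation of \cite{ABP20}. There the graph is unfolded and cut into building blocks, and the algebra is reassembled by pullbacks and pushouts, subject to a condition on $K_1$.

\subsection{Main results and strategy}

Our main result is the following.

\begin{thmIntro}[Theorem~\ref{thm:Main}]\label{thmIntro:Main}
Every primely generated conical refinement monoid $M$, of any cardinality, is isomorphic to $V(R)$ for a von Neumann regular algebra $R$ over any prescribed field $K$.
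\end{thmIntro}

It contains the main theorem of \cite{ABCPV26} as a special case.

\begin{corIntro}[Ara, Bosa, Cantier, Pardo, Vilalta]\label{corIntro:SA}
For every field $K$, every countable super adaptable monoid is isomorphic to $V(R)$ for a von Neumann regular $K$-algebra $R$.
\end{corIntro}

The proof uses none of the results (a)--(d) and no structure theory of refinement monoids. It treats free and regular primes alike, and it does not pass through a finite case. There are three steps:
\[
M\ \overset{(1)}{\longmapsto}\ \text{looped presentation}\ \overset{(2)}{\longmapsto}\ \text{tensor algebra }A\ \overset{(3)}{\longmapsto}\ \text{regular algebra }R .
\]

\noindent\textbf{Step (1).} In Section~\ref{sec:Pres} we show that $M$ has a \emph{looped presentation}. This means that each generator $v$ is assigned either one relation $v=\bx$, or an arbitrary family of relations of the form $v=v+\bx$.
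\medskip

\noindent\textbf{Step (2).} In Section~\ref{sec:Tensor} we attach to such a presentation a tensor algebra $A$ over a field $k\supseteq K$. A generator $v$ of the second kind carries a polynomial ring $k[t]$, and \emph{its different relations are placed at different points $\lambda$ of the affine line}, by means of the local rings $k[t]_{(t-\lambda)}$. Finitely generated free $A$-modules have a rank with values in $M$. We prove that submodules of such a module are free, that those of finite codimension have the same rank as the whole module, and that every finitely generated submodule is a direct summand of one of finite codimension.
\medskip

\noindent\textbf{Step (3).} In Section~\ref{sec:Real} we take as morphisms between finitely generated free $A$-modules the homomorphisms that are defined on some submodule of finite codimension. By Step~(2), every such morphism is a projection followed by the inclusion of a direct summand. Regularity and the computation of $V(R)$ both follow from this.

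\subsection{Origins of the method}

For a free algebra, the construction in Step~(3) is the \emph{fc-localization} of Rosenmann and Rosset \cite{RR94}. Ara, Goodearl and Pardo \cite{AGP02} identified that ring with a regular ring constructed by Schofield. Related results for path algebras are due to Ara and Brustenga \cite{AB07,AB10}.

The statements in Step~(2) also have classical models. Proposition~\ref{prp:Schreier} is a version of Lewin's Schreier formula \cite{Lew69}, proved with leading terms as in Cohn's weak algorithm \cite{Coh06}. Proposition~\ref{prp:Hall} is an analogue of M.~Hall's theorem on subgroups of free groups \cite{Hal49}; for free algebras, see \cite{Lew69,RR94}. In Step~(1), the choice of representatives for the primes comes from \cite{AP16}, and imposing one relation for every absorbed word is what \cite{ABCPV26} does at free primes.

The new ingredients, as far as we know, are the presentation in Proposition~\ref{prp:Pres} and the bimodule in \ref{pgr:A}. The latter replaces the commuting variables, one for each relation, that are used in \cite{Ara10,ABP20,ABCPV26}. It makes the methods of free algebras available at a generator with several relations.

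\section{Preliminaries}\label{sec:Prelim}

\subsection{Refinement monoids}

Monoids are commutative and written additively, and $x\le y$ means that $x+z=y$ for some $z$. A monoid $M$ is \emph{conical} if $0$ is its only invertible element. It has \emph{refinement} if, whenever $a_1+a_2=b_1+b_2$, there are elements $z_{ij}$ with $a_i=\sum_j z_{ij}$ and $b_j=\sum_i z_{ij}$. By induction, the same then holds for any equality between two nonempty finite sums.

A non-invertible element $p$ is \emph{prime} if $p\le a+b$ implies $p\le a$ or $p\le b$. The monoid is \emph{primely generated} if all its non-invertible elements are sums of primes.

A \emph{word} in a set $X$ is an element of the free commutative monoid on $X$. Its \emph{letters} are its summands from $X$, counted with multiplicity.

\subsection{Regular rings and the monoid $V(R)$}

Rings need not be unital. A ring $R$ is \emph{(von Neumann) regular} if $x\in xRx$ for all $x\in R$. Two idempotents in $M_\infty(R)=\bigcup_n M_n(R)$ are \emph{equivalent} if they can be written as $xy$ and $yx$. The equivalence classes form the monoid $V(R)$ under block sum. For unital $R$, this is the monoid of finitely generated projective modules.

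An idempotent endomorphism $\epsilon$ in an additive category \emph{splits} if $\epsilon=\iota\pi$ with $\pi\iota=1_H$ for some object $H$, called the \emph{image} of $\epsilon$. Two split idempotents are equivalent exactly when their images are isomorphic.

\section{From monoids to looped presentations}\label{sec:Pres}

This section carries out Step~(1).

\begin{dfn}\label{dfn:Looped}
A \emph{looped presentation} consists of a set $X=X_0\sqcup X_1$, a word $\bx_v$ in $X$ for each $v\in X_0$, and a possibly empty or infinite family $(\bx_{v,\lambda})_{\lambda\in\Lambda_v}$ of words in $X$ for each $v\in X_1$. Its monoid is generated by $X$, subject to the relations
\begin{align}
v&=\bx_v &&(v\in X_0),\tag{R0}\\
v&=v+\bx_{v,\lambda} &&(v\in X_1,\ \lambda\in\Lambda_v).\tag{R1}
\end{align}
The words $\bx_v$ and $\bx_{v,\lambda}$ are allowed to contain $v$.
\end{dfn}

\begin{prp}\label{prp:Pres}
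Every primely generated conical refinement monoid $M$ has a looped presentation.
\end{prp}

\begin{proof}
Let $X$ be the set of all primes of $M$, and write $|\bw|\in M$ for the value of a word $\bw$ in $X$. Every element of $M$ is such a value. Call two primes $u,u'$ equivalent if $u\le u'\le u$. Let $X_1$ be a set of representatives for the equivalence classes, and put $X_0=X\setminus X_1$. We impose the following relations.
\begin{itemize}
\item For $u\in X_0$ with representative $p$, choose a word $\by$ with $|p+\by|=u$, and impose $u=p+\by$.
\item For $p\in X_1$, impose $p=p+\bx$ for every word $\bx$ such that $|p+\bx|=p$.
\end{itemize}
This is a looped presentation, and its relations hold in $M$. Let $\sim$ be the congruence that they generate. We must show that words with the same value are congruent.
\medskip

\noindent\textbf{Claim.} \emph{If $u\in X$ and $|\bw|=u$, then $\bw\sim u$.}
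\medskip

Since $u$ is prime, some letter $u'$ of $\bw$ satisfies $u\le u'$, and clearly $u'\le u$. So $u$ and $u'$ have the same representative $p$, and there are words $\ba,\bb$ with $u\sim p+\ba$ and $\bw\sim p+\bb$. As $u\le p$, there is a word $\bc$ with $|u+\bc|=p$. Then $p=p+\ba+\bc$ and $p=p+\bb+\bc$ are both among our relations, and hence
\[
u\sim p+\ba\sim p+\ba+\bb+\bc\sim p+\bb\sim\bw .
\]
This proves the claim.

Now let $\sum_i u_i$ and $\sum_j u'_j$ be words with the same value. If one is empty, so is the other, because primes are not invertible. Otherwise, refinement gives words $\bz_{ij}$ with $u_i=|\sum_j\bz_{ij}|$ and $u'_j=|\sum_i\bz_{ij}|$. By the claim, $\sum_i u_i\sim\sum_{i,j}\bz_{ij}\sim\sum_j u'_j$.
\end{proof}

\section{From looped presentations to tensor algebras}\label{sec:Tensor}

We turn to Step~(2). Fix a field $K$ and a looped presentation, with monoid $M$. Choose an extension field $k$ of $K$ whose cardinality is at least that of every $\Lambda_v$, and identify each $\Lambda_v$ with a subset of $k$. Dimensions and codimensions are taken over $k$.

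\subsection{The construction}

\begin{pgr}[Defining $A$]\label{pgr:A}
Form a directed graph with vertex set $X$, source map $s$ and range map $r$, as follows. A vertex $v\in X_0$ emits one edge to each letter of $\bx_v$. A vertex $v\in X_1$ emits, for every $\lambda\in\Lambda_v$, one edge $e$ with label $\lambda(e)=\lambda$ to each letter of $\bx_{v,\lambda}$. For a vertex $v$ and an edge $e$, set
\[
D_v=\begin{cases}k&\text{if }v\in X_0,\\ k[t]&\text{if }v\in X_1,\end{cases}
\qquad
O_e=\begin{cases}k&\text{if }s(e)\in X_0,\\ k[t]_{(t-\lambda(e))}&\text{if }s(e)\in X_1.\end{cases}
\]
Here $k[t]_{(t-\lambda)}$ is the ring of rational functions with no pole at $\lambda$. Put
\[
D=\bigoplus_{v\in X}D_v,\qquad B=\bigoplus_e O_e\otimes_k D_{r(e)},
\]
and write $v$ also for the identity of $D_v$. We make $B$ a $D$-bimodule by letting $D$ act on the summand of $e$ through $D_{s(e)}$ on the left and through $D_{r(e)}$ on the right. Unadorned tensor products are over $D$. Let $A$ be the tensor algebra
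\[
A=D\oplus B\oplus(B\otimes B)\oplus\cdots .
\]
\end{pgr}

\begin{pgr}[Free modules and their rank]
All modules over $D$ or $A$ are right modules $N$ with $N=\bigoplus_v Nv$. We call a $D$-module \emph{free} if it is a direct sum of copies of the modules $D_v$. Each $D_v$ is a principal ideal domain, so submodules of free $D$-modules are free, and submodules of finitely generated $D$-modules are finitely generated. The \emph{rank} of a finitely generated free $D$-module $U$ is
\[
[U]=\sum_v\rank_{D_v}(Uv)\,v\ \in M .
\]

We call an $A$-module $F$ \emph{free} if it is a direct sum of copies of the modules $vA$, that is, if $F\cong U\otimes A$ for a free $D$-module $U$. Such a module is projective, because $\Hom_A(vA,N)\cong Nv$. Since $U\cong F/FB$, the module $F$ determines $U$ up to isomorphism, and $F$ is finitely generated exactly when $U$ is. In that case we put $[F]=[U]$. The rank is additive on direct sums.
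\end{pgr}

For a $D$-module $N$ and an edge $e$, let $N_e=Ns(e)\otimes_{D_{s(e)}}O_e$. Then
\begin{equation}\label{eq:NB}
N\otimes B=\bigoplus_e N_e\otimes_k D_{r(e)} .
\end{equation}
As localization is exact, \eqref{eq:NB} shows that \emph{the functor $-\otimes B$ is exact and takes every $D$-module to a free $D$-module}. In particular, $-\otimes A$ is exact. For $C\subseteq N$ we regard $C_e$, $C\otimes B$ and $C\otimes A$ as contained in $N_e$, $N\otimes B$ and $N\otimes A$.

We need two further properties of $B$. The first one is where the relations of $M$ are used.

\begin{lma}\label{lma:Rank}
Let $U$ be a finitely generated free $D$-module, and let $C\subseteq U$ be a submodule of finite codimension. Then $(U/C)\otimes B$ is finitely generated, and
\[
[U]=[C]+[(U/C)\otimes B]\quad\text{in }M.
\]
\end{lma}

\begin{proof}
By additivity we may assume that $U=Uv\neq0$ for a single $v$. Put $N=U/C$.

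Suppose that $v\in X_0$, and let $d=\dim N$. By \eqref{eq:NB}, $N\otimes B$ is finitely generated of rank $d\,\bx_v$. This equals $dv$ by (R0), and $[U]=[C]+dv$.

Suppose that $v\in X_1$. Since $N$ is a torsion $k[t]$-module, $[U]=[C]=nv$ with $n\ge1$. Let $d_\lambda$ be the dimension of the $(t-\lambda)$-primary component of $N$, which is zero for all but finitely many $\lambda$. For $s(e)=v$ we have $\dim N_e=d_{\lambda(e)}$. By \eqref{eq:NB}, $N\otimes B$ is finitely generated of rank $\sum_{\lambda\in\Lambda_v}d_\lambda\bx_{v,\lambda}$. Adding this to $nv$ gives $nv$, by (R1).
\end{proof}

\begin{lma}\label{lma:Avoid}
Let $U$ be a finitely generated free $D$-module, $C\subseteq U$ a submodule, and $S\subseteq U\otimes B$ a finite set. Then there are a submodule $C'\subseteq U$ and a finitely generated free submodule $W\subseteq U\otimes B$ such that
\begin{itemize}
\item[(a)] $C\cap C'=0$, and $C\oplus C'$ has finite codimension in $U$;
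\item[(b)] $U\otimes B=(C\otimes B)\oplus(C'\otimes B)\oplus W$, and $S\subseteq(C\otimes B)\oplus W$.
\end{itemize}
\end{lma}

\begin{proof}
Choose finite-dimensional subspaces $Y_e\subseteq U_e$, all but finitely many of them zero, with $S\subseteq\bigoplus_e Y_e\otimes_k D_{r(e)}$. We first find $C'$ satisfying (a) and
\begin{equation}\label{eq:Avoid}
(C_e+Y_e)\cap C'_e=0\quad\text{for every edge }e.
\end{equation}

Each $C'v$ can be chosen separately. For $v\in X_0$, take $C'v=0$. For $v\in X_1$, choose a $k[t]$-submodule $T\subseteq Uv$ with $Cv\cap T=0$ and $\rank Cv+\rank T=\rank Uv$. Let $s(e)=v$. Since $C_e\cap T_e=0$, the space $Z_e=(C_e+Y_e)\cap T_e$ embeds in $(C_e+Y_e)/C_e$. So it is finite-dimensional, and it is zero if $Y_e=0$. As $T_e$ is a free $O_e$-module, we have $\bigcap_n T_e(t-\lambda(e))^n=0$, and hence $Z_e\cap T_e(t-\lambda(e))^n=0$ for large $n$. Only finitely many $Z_e$ are nonzero, so there is a nonzero $f\in k[t]$ with $Z_e\cap T_ef=0$ for all $e\in s^{-1}(v)$. Take $C'v=Tf$. Then (a) and \eqref{eq:Avoid} hold.

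By \eqref{eq:Avoid}, there are subspaces $W_e$ with $U_e=C_e\oplus C'_e\oplus W_e$ and $Y_e\subseteq C_e\oplus W_e$. The module $W=\bigoplus_e W_e\otimes_k D_{r(e)}$ is free and satisfies (b). It is isomorphic to $(U/(C\oplus C'))\otimes B$, which is finitely generated by Lemma~\ref{lma:Rank}.
\end{proof}

\subsection{Submodules of free modules}

\begin{ntn}
A free $A$-module $F=U\otimes A$ is graded by $F_0=U$ and $F_{n+1}=F_n\otimes B$. Write $F_{\le n}=F_0\oplus\dots\oplus F_n$. For an $A$-submodule $H\subseteq F$, let $L_n\subseteq F_n$ be the $D$-module of degree $n$ components of the elements of $H\cap F_{\le n}$. Then $L_n\otimes B\subseteq L_{n+1}$, so that $\gr H=\bigoplus_n L_n$ is a graded $A$-submodule of $F$. Filtering $F/H$ by the images of the $F_{\le n}$ gives
\begin{equation}\label{eq:Codim}
\dim F/H=\sum_n\dim F_n/L_n=\dim F/\gr H .
\end{equation}
\end{ntn}

\begin{prp}\label{prp:Schreier}
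Let $H$ be a submodule of a finitely generated free $A$-module $F=U\otimes A$.
\begin{itemize}
\item[(a)] $H$ is free, and $H\cong\gr H$.
\item[(b)] If $H$ has finite codimension, then it is finitely generated and $[H]=[F]$.
\end{itemize}
\end{prp}

\begin{proof}
With $L_n$ as above and $L_{-1}=0$, put
\[
U_n=F_n/(L_{n-1}\otimes B),\qquad C_n=L_n/(L_{n-1}\otimes B)\subseteq U_n .
\]
Then $U_0=U$, $U_n/C_n\cong F_n/L_n$, and $U_{n+1}\cong(U_n/C_n)\otimes B$. So every $U_n$ is a free $D$-module, and therefore so is every $C_n$.

(a) Choose $D$-linear sections of the surjections $H\cap F_{\le n}\to L_n\to C_n$. They extend to an $A$-linear map
\[
\sigma\colon\Big(\bigoplus_n C_n\Big)\otimes A\longrightarrow H .
\]
This map sends $\bigoplus_{i+j=n}C_i\otimes B^{\otimes j}$ into $H\cap F_{\le n}$. Taking components of degree $n$, we get maps
\[
\sigma_n\colon\bigoplus_{i+j=n}C_i\otimes B^{\otimes j}\longrightarrow L_n .
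\]
Now $\sigma_n$ maps $C_n$ isomorphically onto a complement of $L_{n-1}\otimes B$ in $L_n$, and on the other summands it is $\sigma_{n-1}\otimes B$. By induction, each $\sigma_n$ is bijective. Together they form an isomorphism of $(\bigoplus_n C_n)\otimes A$ onto $\gr H$. It follows that $\sigma$ is injective, by looking at the component of highest degree, and surjective, by induction on the degree.

(b) By \eqref{eq:Codim}, the modules $U_n/C_n$ are finite-dimensional, and zero for large $n$. Thus $U_n=C_n=0$ for large $n$. Lemma~\ref{lma:Rank} shows inductively that $U_n$ and $C_n$ are finitely generated and that $[U_n]=[C_n]+[U_{n+1}]$. Hence $H$ is finitely generated, and repeated substitution gives $[F]=[U_0]=\sum_n[C_n]=[H]$.
\end{proof}

\begin{prp}\label{prp:Hall}
Let $H$ be a finitely generated submodule of a finitely generated free $A$-module $F=U\otimes A$. Then there is a graded submodule $H'\subseteq F$ such that $H\cap H'=0$ and $H\oplus H'$ has finite codimension in $F$.
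\end{prp}

\begin{proof}
Suppose first that $H$ is graded, so that it is generated by finitely many homogeneous elements, say of degree less than $m$. We use induction on $m$, for all $F$ simultaneously. If $m=0$, then $H=0$ and we take $H'=F$.

Let $m\ge1$ and put $C=H\cap F_0$. Since $\bigoplus_{n\ge1}F_n=(U\otimes B)\otimes A$, the generators of positive degree lie in $SA$ for some finite set $S\subseteq U\otimes B$. Let $C'$ and $W$ be given by Lemma~\ref{lma:Avoid}. Then
\[
(C\otimes A)\oplus(C'\otimes A)\oplus(W\otimes A)=(C\oplus C')\oplus\bigoplus_{n\ge1}F_n
\]
is a direct sum of graded submodules, and it has finite codimension in $F$. Moreover,
\[
C\otimes A\subseteq H\subseteq(C\otimes A)\oplus(W\otimes A).
\]
Therefore $H=(C\otimes A)\oplus H_1$, where $H_1$ is generated by the projections to $W\otimes A$ of the generators of positive degree. In the grading of the free module $W\otimes A$, where $W$ has degree $0$, these projections are homogeneous of degree less than $m-1$. By induction, there is a graded submodule $H_1'$ of $W\otimes A$ such that $H_1\cap H_1'=0$ and $H_1\oplus H_1'$ has finite codimension in $W\otimes A$. Take $H'=(C'\otimes A)\oplus H_1'$.

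For general $H$, the module $\gr H$ is finitely generated by Proposition~\ref{prp:Schreier}(a). Apply the graded case to $\gr H$ to obtain $H'$. The component of highest degree of a nonzero element of $H\cap H'$ would lie in $\gr H\cap H'=0$, so $H\cap H'=0$. Finally, $\gr(H\oplus H')$ contains $\gr H\oplus H'$, and thus $H\oplus H'$ has finite codimension by \eqref{eq:Codim}.
\end{proof}

\section{Realizing primely generated monoids}\label{sec:Real}

We now complete Step~(3), keeping the notation of Section~\ref{sec:Tensor}.

\subsection{The construction}

\begin{pgr}[Defining $\cQ$ and $R$]
The objects of the category $\cQ$ are the finitely generated free $A$-modules, and
\[
\cQ(F,G)=\varinjlim_{F'}\Hom_A(F',G),
\]
where $F'$ runs over the submodules of finite codimension in $F$. In other words, a morphism is a homomorphism defined on some such $F'$, and two are identified if they agree on a submodule of finite codimension. The composite of $f\colon F'\to G$ and $g\colon G'\to H$ is $gf$, defined on $f^{-1}(G')$. This submodule has finite codimension, because $F'/f^{-1}(G')$ embeds in $G/G'$.

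The category $\cQ$ is additive and $k$-linear, with the usual direct sums. If $F'\subseteq F$ has finite codimension, then $F'$ is an object of $\cQ$ by Proposition~\ref{prp:Schreier}. The inclusion $F'\to F$ is then an isomorphism in $\cQ$, whose inverse is represented by the identity map of $F'$.

Finally, we define the $k$-algebra
\[
R=\bigoplus_{v,w\in X}\cQ(wA,vA),
\]
with matrix multiplication. It is the directed union of the algebras $\End_{\cQ}(F_\Omega)$, where $\Omega\subseteq X$ is finite and $F_\Omega=\bigoplus_{v\in\Omega}vA$.
\end{pgr}

\begin{prp}\label{prp:Split}
Let $\varphi\colon F\to G$ be a morphism in $\cQ$.
\begin{itemize}
\item[(a)] There is $\psi\colon G\to F$ with $\varphi\psi\varphi=\varphi$.
\item[(b)] If $F=G$ and $\varphi$ is idempotent, then $\varphi$ splits.
\item[(c)] If $\varphi$ is an isomorphism, then $[F]=[G]$ in $M$.
\end{itemize}
\end{prp}

\begin{proof}
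Represent $\varphi$ by $f\colon F'\to G$, and put $N=\ker f$ and $H=f(F')$. By Proposition~\ref{prp:Schreier}, $F'$ is finitely generated and $N$ and $H$ are free. Hence $F'\cong N\oplus H$, with $f$ corresponding to the projection onto $H$. By Proposition~\ref{prp:Hall}, $G$ has a submodule $H\oplus H'$ of finite codimension. Proposition~\ref{prp:Schreier} now shows that $N$, $H$ and $H'$ are objects of $\cQ$, and that
\begin{equation}\label{eq:Ranks}
[F]=[N]+[H],\qquad [G]=[H]+[H'] .
\end{equation}
Under the resulting isomorphisms $F\cong N\oplus H$ and $G\cong H\oplus H'$ in $\cQ$, the morphism $\varphi$ becomes $(n,h)\mapsto(h,0)$. In particular $\varphi=\iota\pi$, where $\pi\colon F\to H$ has a right inverse $\pi'$ and $\iota\colon H\to G$ has a left inverse $\iota'$.

For (a), take $\psi=\pi'\iota'$. For (b), multiplying $\iota\pi\iota\pi=\iota\pi$ by $\iota'$ on the left and by $\pi'$ on the right gives $\pi\iota=1_H$.

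For (c), note that the identity morphisms of $N$ and $H'$ must be zero in $\cQ$. This says that the zero submodule has finite codimension in both. Then $[N]=[H']=0$ by Proposition~\ref{prp:Schreier}(b), and \eqref{eq:Ranks} gives $[F]=[G]$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:Looped}
Let $M$ be the monoid of a looped presentation. Then the algebra $R$ above is von Neumann regular, and $V(R)\cong M$.
\end{thm}

\begin{proof}
Each $\End_{\cQ}(F_\Omega)$ is regular by Proposition~\ref{prp:Split}(a), and hence so is $R$.

Let $V(\cQ)$ be the monoid of isomorphism classes of objects of $\cQ$. An idempotent of $M_n(R)$ lies in some $\End_{\cQ}(F_\Omega^n)$, and it splits by Proposition~\ref{prp:Split}(b). Conversely, every object is a direct summand of some $F_\Omega^n$. Taking images thus gives an isomorphism $V(R)\cong V(\cQ)$.

We check that the objects $vA$ satisfy the relations of $M$ in $V(\cQ)$. By construction,
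\[
vA=D_v\oplus\bigoplus_{s(e)=v}O_e\otimes_k r(e)A .
\]
If $v\in X_0$, this exhibits $\bigoplus_{s(e)=v}r(e)A$ as a submodule of codimension one in $vA$, which gives (R0). Let $v\in X_1$ and $\lambda\in\Lambda_v$. Left multiplication by $t-\lambda$ is an injective endomorphism of $vA$. Moreover, $O_e=(t-\lambda)O_e$ if $\lambda(e)\ne\lambda$, while $O_e=k\oplus(t-\lambda)O_e$ if $\lambda(e)=\lambda$. Therefore
\[
(t-\lambda)vA\ \oplus\bigoplus_{s(e)=v,\ \lambda(e)=\lambda}k\otimes_k r(e)A
\]
is a submodule of codimension one in $vA$, which gives (R1).

So $v\mapsto vA$ defines a homomorphism $M\to V(\cQ)$. It is surjective, since every object is a finite direct sum of modules $vA$. By Proposition~\ref{prp:Split}(c), the rank is well defined on $V(\cQ)$, and it is a left inverse of this homomorphism. Hence $M\cong V(\cQ)\cong V(R)$.
\end{proof}

\begin{thm}\label{thm:Main}
If $M$ is a primely generated conical refinement monoid and $K$ is a field, then $M\cong V(R)$ for some von Neumann regular $K$-algebra $R$.
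\end{thm}

\begin{proof}
By Proposition~\ref{prp:Pres}, $M$ has a looped presentation. Theorem~\ref{thm:Looped} realizes $M$ by a regular algebra over an extension field $k$ of $K$, and this is in particular a $K$-algebra.
\end{proof}

Super adaptable monoids are, by definition, primely generated conical refinement monoids. Corollary~\ref{corIntro:SA} follows.

\section{Final remarks and open questions}

\begin{exa}
The monoid $\langle p,a,b\mid p=p+a=p+b\rangle$, first realized in \cite{Ara10}, shows the role of the local rings. Take $X=X_1=\{p,a,b\}$, $\Lambda_p=\{0,1\}$, $\Lambda_a=\Lambda_b=\emptyset$, $\bx_{p,0}=a$ and $\bx_{p,1}=b$. Then
\[
pA=k[t]\oplus\big(k[t]_{(t)}\otimes_k aA\big)\oplus\big(k[t]_{(t-1)}\otimes_k bA\big).
\]
Up to one dimension, left multiplication by $t$ has cokernel $aA$, and left multiplication by $t-1$ has cokernel $bA$. If both local rings were replaced by $k[t]$, then $A$ would be a path algebra, and each of the two maps would yield the relation $p=p+a+b$.
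\end{exa}

\begin{rmk}
If $M$ has an order-unit $u$, choose an object $F$ of $\cQ$ with $[F]=u$. Every object is then a direct summand of some $F^n$, so $\End_{\cQ}(F)$ is a \emph{unital} regular algebra realizing $M$. Finitely generated refinement monoids are primely generated \cite{Bro01}, so this recovers \cite[Theorem~B]{ABP20}.

Theorem~\ref{thm:Looped} also realizes the monoid of any row-finite graph, as in \cite{AB07}: put the sinks in $X_1$, with no relations, and the remaining vertices in $X_0$.
\end{rmk}

We do not claim that $R$ is isomorphic to the algebra constructed in \cite{ABCPV26}, and we have not addressed the $\mathrm{C}^*$-algebraic results of that paper. The next goal proposed in \cite{ABP20,ABCPV26} is to realize all countable direct limits of finitely generated conical refinement monoids. Since our argument depends on little more than Lemmas~\ref{lma:Rank} and~\ref{lma:Avoid}, it suggests the following.

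\begin{prbl}
Can every such direct limit be realized by the construction of Section~\ref{sec:Real}, for a more general choice of the ring $D$ and the bimodule $B$?
\end{prbl}

\end{document}
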